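\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\Z}{\mathscr Z}
\newcommand{\I}{\mathscr I}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{\sc Exact adaptive rates for density estimation on the sphere by rank thresholding of needlets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants, the minimax $L^p$ risk for estimating a density in a Besov ball $B^s_{r,q}$ of the sphere $\bS^d$, for all $1\le p\le\infty$, $0<r,q\le\infty$ and $s>d(\frac1r-\frac1p)_+$. This range includes unbounded densities and the critical boundaries. A single needlet estimator, in which the threshold applied to a coefficient depends on its rank, attains all these rates simultaneously, with no logarithmic loss.
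\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations with an unknown density $f$ on the unit sphere $\bS^d$, $d\ge2$. For $d=2$ one may think of arrival directions of cosmic rays. Baldi, Kerkyacharian, Marinucci and Picard \cite{BKMP} proposed to estimate $f$ by hard thresholding of its needlet expansion. They proved that, on Besov balls $B^s_{r,q}$ with $s>d/r$, this procedure is minimax in every $L^p$ norm up to powers of $\log n$.

Their result leaves three questions. The first is the exact order of the risk. The second is what happens for $s\le d/r$, when $f$ may be unbounded, as is natural in the presence of nearly point-like sources. The third is whether one estimator can be exactly optimal for all balls and all $L^p$ losses at once. We answer the three questions for $s>d(\frac1r-\frac1p)_+$, the whole range in which the ball is relatively compact in $L^p$. In particular the answer to the third is yes.

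The regular and sparse zones are classical in the Euclidean setting \cite{DJKP96,DJ}. For a given loss, adaptation without logarithmic loss is known on large parts of the scale; see \cite{KPT,Ju,JS,Le}, and \cite{LMR} for a recent discussion. Logarithms depending on $q$ on the boundary between the two zones occur in \cite{DJKP96,DJKP97,KP}. On the sphere, block and global thresholding are studied in \cite{Du13,Du16}, and \cite{CGKPP} extends \cite{BKMP} to metric measure spaces, again up to logarithms.

Three works are closest to ours. Sart \cite{Sa} treats unbounded densities on $[0,1]$, including the range $\frac1r-\frac1p<s\le\frac1r$, and obtains minimax or nearly minimax rates (see also \cite{Bi} for $p=2$). Goldenshluger and Lepski \cite{GL} treat bounded densities on $\mathbb R^d$; in the zone that is special to $s<d/r$ their bounds differ by a logarithm. Schmidt-Hieber \cite{SH} constructs, in white noise, an estimator that is exactly adaptive for all $L^p$ losses over H\"older balls, and leaves open the extension to more general classes.

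We claim no novelty for the powers of $n$ in our rates. What is new, to our knowledge, is the determination of the logarithmic factors on the whole range, notably for $s=d/r$ and on the critical boundary for unbounded densities, and their attainment by one estimator that depends neither on the ball nor on $p$.

The procedure combines several known ideas. Thresholds that depend on the rank appear in false discovery rate thresholding, model selection and SLOPE \cite{ABDJ,BM,SLOPE}. Bounding the error through a shrinkage property comes from \cite{DJKP95}. Empirical variances enter the thresholds of \cite{JL}, and symmetrization is used to measure the noise in \cite{BBL,GN,KNP}. Here the coefficient of rank $k$ is compared with an estimate of the average of the $k$ largest noise terms of its level. This controls the whole decreasing rearrangement of the error, hence all its $\ell_p$ norms at once.

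We proceed as follows. Needlets and Besov balls are recalled in \S2 and \S3. The estimator is defined in \S4 and the results are stated in \S5. The proofs occupy \S6--\S9.

\section{Needlets}

We write $\omega_d$ for the area of $\bS^d$, $|x-y|$ for the Euclidean distance, $B(x,\rho)$ for the corresponding open caps, and $N_j=2^{jd}$. The needlets of Narcowich, Petrushev and Ward \cite{NPW1,NPW2} are
$$
\psi_{j\eta}(x)=\sqrt{w_\eta}\,\sum_{l}b(l/2^j)P_l(x,\eta),\qquad j\ge0,\ \eta\in\Z_j .
$$
Here $P_l$ is the projection kernel on spherical harmonics of degree $l$, and $b$ is a smooth function supported in $[\frac12,2]$ with $\sum_{j\ge0}b^2(u/2^j)=1$ for $u\ge1$. The points $\eta\in\Z_j$ and the weights $w_\eta\asymp N_j^{-1}$ form a cubature formula, exact up to degree $2^{j+2}$. As usual we take $\Z_j$ to be $c2^{-j}$-separated, so that $\#\Z_j\lesssim N_j$ and
\begin{equation}\label{sep}
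\sum_{\eta\in\Z_j}(1+2^i|x-\eta|)^{-L}\lesssim N_j/N_i\qquad(0\le i\le j,\ L>d).
\end{equation}
We use three properties from \cite{NPW1,NPW2}. First, for every $L$,
\begin{equation}\label{loc}
|\psi_{j\eta}(x)|\le c_LN_j^{1/2}(1+2^j|x-\eta|)^{-L}.
\end{equation}
Second, $\psi_{j\eta}$ is orthogonal to the polynomials of degree at most $2^{j-1}$. Third, every density satisfies, with convergence in $L^1$,
\begin{equation}\label{expansion}
f=\frac1{\omega_d}+\sum_{j\ge0}f_j,\qquad f_j=\sum_{\eta\in\Z_j}\beta_{j\eta}\psi_{j\eta},\qquad\beta_{j\eta}=\int f\psi_{j\eta}.
\end{equation}
By (\ref{sep}) and (\ref{loc}) we can fix a constant $c_*$ such that $\ph_{j\eta}=\psi_{j\eta}/(c_*N_j^{1/2})$ satisfies
\begin{equation}\label{phi}
\sum_\eta|\ph_{j\eta}(x)|\le1,\qquad\|\ph_{j\eta}\|_1\lesssim N_j^{-1}.
\end{equation}
H\"older's inequality then gives
\begin{equation}\label{synth}
\Big\|\sum_\eta v_\eta\ph_{j\eta}\Big\|_p\lesssim N_j^{-1/p}\|v\|_{p},\qquad1\le p\le\infty .
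\end{equation}

For a vector $v=(v_\eta)_{\eta\in\Z_j}$, let $v^*_1\ge v_2^*\ge\cdots$ be the ordered absolute values of its coordinates, and let
$$
v_k^{**}=\frac1k(v_1^*+\dots+v^*_k).
$$
The map $v\mapsto v_k^{**}$ is a norm, $v_k^{**}$ is nonincreasing in $k$, and
\begin{equation}\label{weyl}
(v+v')^*_k\le v^*_{\lceil k/2\rceil}+(v')^*_{\lceil k/2\rceil}.
\end{equation}

\section{Besov spaces on the sphere}

For $s>0$ and $0<r,q\le\infty$ we put
$$
\sigma=\frac sd,\qquad\theta=\frac1r-\sigma,\qquad\delta_j=\delta_j(f)=N_j^{\frac12-\theta}\|(\beta_{j\eta})_\eta\|_r .
$$
As in \cite{BKMP,NPW2}, smoothness is measured by $|f|_B=\|(\delta_j)_j\|_q$. We denote by $B^s_{r,q}(M)$ the set of probability densities with $|f|_B\le M$. The condition $s>d(\frac1r-\frac1p)$ reads $\theta<\frac1p$, and the condition $s>d/r$ reads $\theta<0$. Since $\#\Z_j\lesssim N_j$, we have $B^s_{r,q}(M)\subset B^s_{r',q}(CM)$ for $r'<r$.

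From now on the constants in $\lesssim$ and $\asymp$ may depend on all fixed parameters, but not on $n$, $f\in B^s_{r,q}(M)$, the level or the rank. We assume that $n$ is large.

We shall need a slowly varying majorant of $(\delta_j)$. Fix $\alpha>0$, small enough in terms of $d,s,r,p$, and let
$$
\Gamma(u)=\min(u,1/u)^\alpha+\sum_{i\ge0}\delta_i\min(u/N_i,N_i/u)^\alpha,\qquad u>0 .
$$
Then $\delta_j\le\Gamma(N_j)$, $\Gamma\lesssim1$, and $\Gamma(u)/\Gamma(u')\le\max(u/u',u'/u)^\alpha$. Moreover, if $u_{j+1}\ge cu_j$ for some $c>1$, then
\begin{equation}\label{lac}
\|(\Gamma(u_j))_j\|_q\lesssim1 .
\end{equation}
This follows from Schur's test if $q\ge1$ and from subadditivity if $q<1$.

The variances of the empirical coefficients are governed by the local masses
$$
\lambda_{j\eta}=n\int|\ph_{j\eta}|f .
$$

\begin{lemma}\label{mass}
Let $f\in B^s_{r,q}(M)$ with $\theta<1$. Fix $j$ and write $\lambda=(\lambda_{j\eta})_\eta$, $N=N_j$, $t=k/N$.

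a) If $\vartheta>0$ and $\vartheta\ge\theta$, then $\lambda_k^{**}\lesssim\frac nN\,t^{-\vartheta}$.

b) If $\theta>0$, then $\lambda_k^{**}\lesssim\frac nN\,t^{-\theta}\,\Gamma(1/t)$.

c) $\lambda_1^*\lesssim\frac nN$ if $\theta<0$, and $\lambda_1^*\lesssim\frac nN(j+1)^{(1-1/q)_+}$ if $\theta=0$.
\end{lemma}

\begin{proof}
We have $k\lambda_k^{**}=n\int fg$, where $g$ is a sum of $k$ of the functions $|\ph_{j\eta}|$. Thus $0\le g\le1$ and $\int g\lesssim t$. Let $\bar r=\max(r,1)$, so that $\theta<1/\bar r$. By (\ref{synth}), $\|f_i\|_\infty\lesssim\delta_iN_i^\theta$ and $\|f_i\|_{\bar r}\lesssim\delta_iN_i^{\theta-1/\bar r}$. Now (\ref{expansion}) and H\"older's inequality give
$$
\lambda_k^{**}\lesssim\frac nN\Big(1+\sum_{i\ge0}\delta_iN_i^\theta\min\big(1,(tN_i)^{-1/\bar r}\big)\Big).
$$
If $\theta<0$ the sum is bounded. If $\theta=0$ it is $\lesssim1+\sum_{N_i\le1/t}\delta_i\lesssim(1+\log_+(1/t))^{(1-1/q)_+}$. If $\theta>0$ its $i$-th term is at most $t^{-\theta}\delta_i\min(tN_i,1/(tN_i))^\alpha$. Since $t\lesssim1$, all three assertions follow.
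\end{proof}

\section{Needlet estimation by rank thresholding}

At each level $j$ we compute three vectors indexed by $\eta\in\Z_j$:
$$
Y_{j\eta}=\sum_{i=1}^n\ph_{j\eta}(X_i),\quad
D_{j\eta}=\sum_{i=1}^{2\lfloor n/2\rfloor}(-1)^i\ph_{j\eta}(X_i),\quad
V_{j\eta}=\sum_{i=1}^n|\ph_{j\eta}(X_i)| .
$$
The first is a multiple of the empirical coefficient $\hat\beta_{j\eta}=\frac1n\sum_i\psi_{j\eta}(X_i)$. The second is the difference between two half samples and contains only noise. The third is a weighted count of the observations near $\eta$. For $n\ge8$ put
$$
m_j=\begin{cases}1+\log N_j&\text{if }N_j\le n\log^2n,\\[2pt]
\log N_j/\log(N_j/n)&\text{otherwise,}\end{cases}
$$
so that $1\le m_j\le1+\log N_j$. The threshold for rank $k$ at level $j$ is
\begin{equation}\label{tau}
\tau_{j,k}=\kappa\Big(D^{**}_{j,k}+\sqrt{(1+m_j/k)\,V^{**}_{j,k}}+m_j\Big).
\end{equation}
Let $k(j,\eta)$ be the rank of $|Y_{j\eta}|$ within its level, in decreasing order, ties being broken by a fixed rule. The estimator is
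\begin{equation}\label{est}
\hat f=\frac1{\omega_d}+\sum_{j\ge0}\sum_{\eta\in\Z_j}\hat\beta_{j\eta}\,\psi_{j\eta}\,1_{\{|Y_{j\eta}|>\tau_{j,k(j,\eta)}\}} .
\end{equation}
Its only tuning parameter is $\kappa>1$. Three features deserve comment.

$\bullet$ Each coefficient is compared with its own threshold. A large coefficient may therefore be discarded while a smaller one is kept.

$\bullet$ The floor $m_j$ stays bounded when $N_j\ge n^{1+c}$, $c>0$. At such scales a cluster of boundedly many points can be significant. This is what removes the logarithm for unbounded densities.

$\bullet$ No maximal level is imposed. Almost surely the $X_i$ are distinct, so $\limsup_j\max_\eta V_{j\eta}\le1<\kappa$ by (\ref{loc}) and (\ref{phi}), and the sum (\ref{est}) is finite.

\section{Minimax rates for $L^p$ norms and Besov spaces}

Recall that $\sigma=s/d$ and $\theta=\frac1r-\frac sd$. Let
$$
\Delta=\frac{2\sigma+1}p-\frac1r-\sigma\theta_+,\qquad
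h_n=\begin{cases}1&\text{if }\theta<0,\\(\log n)^{(1-1/q)_+}&\text{if }\theta=0,\end{cases}
$$
and
$$
\rho_n=\begin{cases}
n^{-\frac\sigma{2\sigma+1}}&\text{if }\Delta>0,\\[4pt]
\big(\frac{h_n\log n}n\big)^{\frac\sigma{2\sigma+1}}(\log n)^{\frac1p(1-\frac rq)_+}&\text{if }\Delta=0,\ \theta\le0,\\[4pt]
\big(\frac{h_n\log n}n\big)^{\frac{1/p-\theta}{1-2\theta}}&\text{if }\Delta<0,\ \theta\le0,\\[4pt]
n^{-\frac\sigma{2\sigma+1}}(\log n)^{(\frac1p-\frac{\sigma+1}{(2\sigma+1)q})_+}&\text{if }\Delta=0,\ \theta>0,\\[4pt]
n^{-\frac{1/p-\theta}{1-\theta}}&\text{if }\Delta<0,\ \theta>0.
\end{cases}
$$
In the second line the last factor is $1$ if $p=\infty$. We call the cases $\Delta>0$, $\Delta=0$ and $\Delta<0$ \emph{regular}, \emph{critical} and \emph{sparse}.

\begin{theorem}\label{upper}
There is an absolute constant $\kappa_0$ with the following property. Let $z\ge1$ and $\kappa\ge\kappa_0z$. Then for all $1\le p\le\infty$, $0<r,q\le\infty$, $s>d(\frac1r-\frac1p)_+$ and $M>0$, the estimator (\ref{est}) satisfies
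$$
\limsup_{n\to\infty}\ \rho_n^{-1}\sup_{f\in B^s_{r,q}(M)}\big(\E_f\|\hat f-f\|_p^z\big)^{1/z}<\infty .
$$
\end{theorem}

\begin{theorem}[Lower bound]\label{lower}
a) For $p,r,q,s,M$ as in Theorem \ref{upper} there is $c>0$ such that, for $n$ large and every estimator $\tilde f$,
$$
\sup_{f\in B^s_{r,q}(M)}\bP_f\big(\|\tilde f-f\|_p\ge c\rho_n\big)\ge\tfrac17 .
$$
b) If $p>1$ and $0<s\le d(\frac1r-\frac1p)$, the same holds with $1$ in place of $\rho_n$.
\end{theorem}

Thus $\rho_n$ is the minimax rate for every moment $z$, and adaptation to the ball and to the loss costs only a constant. The only parameters with $s>0$ about which the two theorems say nothing are $p=1$, $r<1$, $s\le d(\frac1r-1)$.

\begin{rem}
The risks of \cite{BKMP} correspond to $\theta<0$, with $z=p$ if $p<\infty$. For instance, their regular bound $(\log n)^{p-1}(\log n/n)^{sp/(2s+d)}$ on $\E\|\hat f-f\|_p^p$ becomes $n^{-sp/(2s+d)}$. For an example with $\theta>0$, take $d=p=2$ and $r=1$. The rate is $n^{-s/(2s+2)}$ for $s>\sqrt2$ and $n^{-(s-1)/s}$ for $1<s<\sqrt2$. At $s=\sqrt2$ a logarithm appears exactly when $q>\sqrt2$.
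\end{rem}

When $s\le d/r$ and $f$ is assumed bounded, the rates are different. The same estimator attains them.

\begin{theorem}\label{bounded}
Let $1\le p<\infty$, $d(\frac1r-1)_+<s\le\frac dr$, $M'>1/\omega_d$ and $\Delta_0=\frac{2\sigma+1}p-\frac1r$. Theorems \ref{upper} and \ref{lower} a) hold for the class $\{f\in B^s_{r,q}(M):\|f\|_\infty\le M'\}$, with $\rho_n$ replaced by
$$
\begin{cases}
n^{-\frac\sigma{2\sigma+1}}&\text{if }\Delta_0>0,\\[2pt]
(\frac{\log n}n)^{\frac{\sigma r}p}(\log n)^{\frac1p(1-\frac rq)_+}&\text{if }\Delta_0=0,\\[2pt]
(\frac{\log n}n)^{\frac{\sigma r}p}&\text{if }\Delta_0<0 .
\end{cases}
$$
\end{theorem}

In the last zone the Euclidean bounds of \cite{GL} are $(\log n/n)^{\sigma r/p}$ from above and $n^{-\sigma r/p}$ from below. Theorem \ref{bounded} shows that on the sphere the logarithm is necessary.

\begin{rem}
The dependence of $\kappa$ on $z$ cannot be removed: no estimator attains $\rho_n$ for all balls and all moments (see the end of \S8). We have not tried to optimize $\kappa_0$. The proof of Theorem \ref{upper} uses only (\ref{expansion}), (\ref{phi}) and $\#\Z_j\lesssim N_j$, so it also applies, for instance, to periodic wavelets on the torus.
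\end{rem}

\section{Proof of Theorem \ref{upper}}

If $r\ge p$ and $p<\infty$, then $\Delta>0$, and this remains true when $r$ is replaced by a number slightly smaller than $p$. By the embedding of \S3 we may thus assume that $r<p$ or $r=p=\infty$. Put
$$
N_\star=\begin{cases}(n/(h_n\log n))^{1/(1-2\theta)}&\text{if }\theta\le0,\\ n^{1/(1-\theta)}&\text{if }\theta>0,\end{cases}
\qquad\pi_n=N_\star^{\theta-1/p}.
$$
Then $\pi_n$ is the rate of the sparse case. Its exponent exceeds $\frac\sigma{2\sigma+1}$ by $\frac\Delta{(2\sigma+1)(1-2\theta)}$ if $\theta\le0$ and by $\frac\Delta{(2\sigma+1)(1-\theta)}$ if $\theta>0$. Hence in all cases
\begin{equation}\label{compare}
\pi_n+n^{-1/2}\log n\lesssim\rho_n .
\end{equation}

When the level $j$ is fixed we often omit it, and we write $N=N_j$ and $t=k/N$. Let $y=\E Y$. Then $|y_\eta|\le\lambda_\eta$ and
\begin{equation}\label{signal}
\tfrac Nn\|y\|_r\lesssim\delta_jN^\theta,\qquad\text{so that}\qquad\tfrac Nn\,y_k^*\lesssim\delta_jN^{-\sigma}t^{-1/r}.
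\end{equation}
By a \emph{profile} $\bar\lambda_k$ we mean the right-hand side of Lemma \ref{mass} a), with $\vartheta<1$, or of Lemma \ref{mass} b). The next proposition contains all the probability that we need. It is proved in \S7.

\begin{proposition}\label{key}
Under the assumptions of Theorem \ref{upper} one can write $\hat f-f=\sum_j(g_j+g_j')$ with the following properties.

1) $g_j=\frac Nn\sum_\eta e_\eta\ph_{j\eta}$ and $e_k^*\lesssim W_j\min\big(y^*_{\lceil k/4\rceil},T_{\lceil k/4\rceil}\big)$. Here the $T_k=T_{j,k}$ are deterministic, and the $W_j$ are random variables with $\E W_j^a\lesssim1$ for every fixed $a$.

2) For every profile,
\begin{equation}\label{Tprof}
T_k\lesssim\sqrt{(1+m_j/k)\bar\lambda_k}+m_j .
\end{equation}
Moreover
\begin{equation}\label{Tflat}
T_k\lesssim\sqrt{(j+1)\lambda_1^*}+j+1 .
\end{equation}

3) $\sum_j(\E\|g_j'\|_p^z)^{1/z}\lesssim n^{-1/2}\log n+\pi_n1_{\{\theta>0\}}$.
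\end{proposition}

By (\ref{compare}) only $\sum_jg_j$ remains to be bounded. Set
$$
u_k=\tfrac Nn\min(y_k^*,T_k),\qquad U_j=N^{-1/p}\|u\|_p .
$$
By (\ref{synth}), $\|g_j\|_p\lesssim W_jU_j$, and this holds for every $p\ge1$. So a set of levels contributes to the risk at most a constant times the sum of its $U_j$. If $u\lesssim u'+u''$, splitting the coordinates of $e$ proportionally splits $g_j$ into two functions that satisfy the same bounds with $u'$ and $u''$.

If $u_k\le F(k/N)$ with $F$ nonincreasing, then $U_j\le\|F\|_{L^p(0,C)}$, where $\#\Z_j\le CN$. We also use that, for $0\le\nu<\frac1p<\frac1r$,
\begin{equation}\label{two}
\big\|\min(At^{-1/r},Bt^{-\nu})\big\|_{L^p(0,\infty)}\asymp A^\gamma B^{1-\gamma},\qquad\gamma=\frac{1/p-\nu}{1/r-\nu},
\end{equation}
as one sees by cutting the integral where the two terms are equal.

\subsection{The regular case}

Here $p<\infty$. Choose $\theta_+<\vartheta<\vartheta'<\frac1p$ with $\frac{2\sigma+1}p>\frac1r+\sigma\vartheta'$. Take $\bar\lambda_k=\frac nNt^{-\vartheta}$ and $N_\circ=n^{1/(2\sigma+1)}$. Since $m_j\lesssim N^{\vartheta'-\vartheta}$, we have $1+m_j/k\lesssim t^{\vartheta-\vartheta'}$.

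If $N\le\sqrt{nN_\circ}$, then $m_j\lesssim\sqrt{n/N}$, and (\ref{signal}) and (\ref{Tprof}) give
$$
u_k\lesssim\min\big(N^{-\sigma}t^{-1/r},\sqrt{N/n}\;t^{-\vartheta'/2}\big).
$$
For larger $N$ the same bound holds with an extra factor $\sqrt{m_j}$, because $\min(y_k^*,m_j)\le\sqrt{m_j\lambda_k^*}$. We apply (\ref{two}) with $\nu=\vartheta'/2$. The choice of $\vartheta'$ means that $c:=\frac12((2\sigma+1)\gamma-1)>0$. Up to the extra factor,
$$
U_j\lesssim\min\big(\sqrt{N/n},\,N^{-\sigma\gamma}(N/n)^{\frac{1-\gamma}2}\big)
=N_\circ^{-\sigma}\min\big((N/N_\circ)^{1/2},(N/N_\circ)^{-c}\big).
$$
For $N>\sqrt{nN_\circ}$ we have $N/N_\circ\ge N^{\sigma/(1+\sigma)}$, so the extra factor is $\lesssim(N/N_\circ)^{c/2}$. Therefore $\sum_jU_j\lesssim N_\circ^{-\sigma}=\rho_n$.

\subsection{The sparse case}

In this subsection we assume $\Delta\le0$, so as to prepare the critical case. By (\ref{signal}), $U_j\lesssim N^{\theta-1/p}$. The levels with $N>N_\star$ thus contribute $O(\pi_n)$, and we suppose from now on that $N\le N_\star$.

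$\bullet$ Let $\theta\le0$ and put $\ep=(h_n\log n/n)^{1/2}$. Since $N\le n/\log n$, Lemma \ref{mass} c) and (\ref{Tflat}) give
\begin{equation}\label{uflat}
u_k\lesssim\min\big(\Gamma(N)N^{-\sigma}t^{-1/r},\ \ep\sqrt N\big).
\end{equation}
If $p=\infty$, then $\sum U_j\lesssim\ep\sqrt{N_\star}=\pi_n$. If $p<\infty$, then (\ref{two}) with $\nu=0$ gives
$$
U_j\lesssim N^{-\sigma r/p}(\ep\sqrt N)^{1-r/p}=\pi_n(N/N_\star)^{-r\Delta/2},
$$
and the sum is $O(\pi_n)$ when $\Delta<0$.

$\bullet$ Let $\theta>0$, so that $p<\infty$. From $\frac{2\sigma+1}p\le\frac1r+\sigma\theta=\theta+\sigma(1+\theta)$ and $\theta<\frac1p\le1$ we get
\begin{equation}\label{ineq}
\frac1p<\frac{1+\theta}2,\qquad\frac{1+\sigma}p<\frac1r .
\end{equation}
With the profile of Lemma \ref{mass} b), (\ref{Tprof}) gives $u\lesssim u'+u''+u'''$, where
\begin{align}
u'_k&=\min\big(\Gamma(N)N^{-\sigma}t^{-1/r},\ \sqrt{N/n}\;t^{-\theta/2}\,\Gamma(1/t)^{1/2}\big),\label{uprof}\\
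u''_k&=\sqrt{m_jN^{1+\theta}/n}\;k^{-(1+\theta)/2},\qquad u'''_k=\min\big(N^{-\sigma}t^{-1/r},\ m_jN/n\big).\nonumber
\end{align}
By (\ref{ineq}) and (\ref{two}), the contribution of $u''$ and $u'''$ to $U_j$ is at most a constant times
$$
\sqrt{m_j/n}\;N^{\frac{1+\theta}2-\frac1p}+N^{-\sigma r/p}(m_jN/n)^{1-r/p}\lesssim m_j\,\pi_n\,(N/N_\star)^c
$$
for some $c>0$. Now $m_j\lesssim1$ for $N\ge\sqrt{nN_\star}$, while for smaller $N$ we have $m_j\lesssim\log n$ and $N/N_\star$ is at most a negative power of $n$. So these terms add up to $O(\pi_n)$.

Finally, (\ref{two}) with $\nu=\theta/2$ bounds the contribution of $u'$ by a constant times
$$
N^{-\sigma\gamma}(N/n)^{\frac{1-\gamma}2}=\pi_n(N/N_\star)^{-\Delta/(2\sigma+\theta)},
$$
whose sum is $O(\pi_n)$ when $\Delta<0$.

\subsection{The critical case}

Let $\Delta=0$ and $p<\infty$. Then $p>1$, because $\Delta\ge(1+\sigma)(1-\theta_+)>0$ for $p=1$. It remains to bound $F=\sum_{N_j\le N_\star}\tilde g_j$, where $\tilde g_j$ is the part of $g_j$ controlled by (\ref{uflat}) or (\ref{uprof}). Both bounds have the form $\min(A_j(t),B_j(t))$ with
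$$
A_j(t)=\Gamma(N_j)N_j^{-\sigma}t^{-1/r},\qquad B_j(t)=\ep\sqrt{N_j}\;t^{-\nu}G(1/t)^{1/2}.
$$
Here $\nu=0$ and $G=1$ if $\theta\le0$, while $\ep=n^{-1/2}$, $\nu=\theta/2$ and $G=\Gamma$ if $\theta>0$. In both cases $\nu<\frac1p<\frac1r$.

As a function of $\log t$, $\log(A_j/B_j)$ has slopes within $\alpha/2$ of $\nu-\frac1r<0$. So $A_j(t_j)=B_j(t_j)$ for a unique $t_j>0$. Since $A_{j+1}/B_{j+1}\le2^{-d(\sigma+1/2-\alpha)}A_j/B_j$, we have $t_{j+1}\le ct_j$ with a constant $c<1$.

Put $a_j=A_j(t_j)t_j^{1/p}$, and write $A_j(t_j)=A_j(t_j)^{\frac1{2\sigma+1}}B_j(t_j)^{\frac{2\sigma}{2\sigma+1}}$. The powers of $N_j$ cancel, and so do those of $t_j$ because $\Delta=0$. Thus
$$
a_j=\ep^{\frac{2\sigma}{2\sigma+1}}\,\Gamma(N_j)^{\frac1{2\sigma+1}}\,G(1/t_j)^{\frac\sigma{2\sigma+1}}.
$$
By (\ref{lac}) and H\"older's inequality, $(a_j\ep^{-2\sigma/(2\sigma+1)})_j$ is bounded in $\ell_{q'}$, where
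$$
\frac1{q'}=\frac1{(2\sigma+1)q}=\frac r{pq}\quad\text{if }\theta\le0,\qquad\frac1{q'}=\frac{\sigma+1}{(2\sigma+1)q}\quad\text{if }\theta>0 .
$$
There are $O(\log n)$ levels, hence
\begin{equation}\label{anorm}
\|(a_j)_j\|_p\lesssim\ep^{\frac{2\sigma}{2\sigma+1}}(\log n)^{(\frac1p-\frac1{q'})_+}=\rho_n .
\end{equation}

The triangle inequality would only give the $\ell_1$ norm of $(a_j)$, so we use a standard argument of real interpolation. Let $\frac1{p'}=\frac1p\pm\alpha$. Then $p'>1$ and $\nu+\frac\alpha2<\frac1{p'}<\frac1r$. Cutting the integral at $t_j$ gives
$$
\|\tilde g_j\|_{p'}\lesssim W_j\|\min(A_j,B_j)\|_{L^{p'}(0,\infty)}\lesssim W_j\,a_j\,t_j^{1/p'-1/p}.
$$
For a function $g$ let $g^{**}(t)=t^{-1}\sup\int_S|g|$, the supremum being over sets $S$ of measure at most $t$. This is subadditive in $g$, it dominates the decreasing rearrangement of $g$, and $g^{**}(t)\le t^{-1/p'}\|g\|_{p'}$. Choosing the better sign for each $j$, we obtain
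$$
t^{1/p}F^{**}(t)\lesssim\sum_jW_ja_j\min(t/t_j,t_j/t)^\alpha .
$$
The weights $\min(t/t_j,t_j/t)^\alpha$ have a bounded sum in $j$ and a bounded integral against $dt/t$. By H\"older's inequality,
$$
\|F\|_p^p\le\int_0^\infty\big(t^{1/p}F^{**}(t)\big)^p\frac{dt}t\lesssim\sum_jW_j^pa_j^p .
$$
Minkowski's inequality with exponent $\max(z/p,1)$ and (\ref{anorm}) now give $(\E\|F\|_p^z)^{1/z}\lesssim\rho_n$. This proves Theorem \ref{upper}.\qed

\section{Proof of Proposition \ref{key}}

Fix the level $j$. Put $\xi=Y-y$, $\zeta=V-\lambda$ and
$$
T_k=\E\xi_k^{**}+\E\zeta_k^{**}+\sqrt{(1+m_j/k)\lambda_k^{**}}+m_j .
$$
Let $W=W_j=\max\big(1,\max_k(\xi_k^{**}+\tau_k)/T_k\big)$. Let $K$ be the largest $k$ such that $4\xi_k^{**}>\tau_k$, with $K=0$ if there is none. Let $\hat y$ be the vector $Y$ after thresholding. The proof rests on one deterministic and one probabilistic lemma.

\begin{lemma}\label{determ}
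One can write $\hat y-y=e+e'$, where
$$
e_k^*\le3\min\big(y^*_{\lceil k/4\rceil},\ \xi^*_{\lceil k/4\rceil}+\tau_{\lceil k/4\rceil}\big),\qquad\|e'\|_1\le K\xi_1^*,
$$
and $e'=0$ outside the event $\Omega_j=\{\max_\eta V_\eta>\kappa m_j\}$.
\end{lemma}

\begin{proof}
Let $e'$ equal $\xi$ on the kept coordinates of rank at most $K$, and $0$ elsewhere. Outside $\Omega_j$ nothing is kept, since $|Y_\eta|\le V_\eta$. This proves the assertions on $e'$.

Suppose that the coordinate of rank $k>K$ is kept. Then $\xi^*_{\lceil k/2\rceil}\le2\xi_k^{**}\le\frac12\tau_k<\frac12Y_k^*$, and (\ref{weyl}) gives $Y_k^*\le2y^*_{\lceil k/2\rceil}$. So the restriction $v$ of $\hat y$ to the ranks larger than $K$ satisfies $v_k^*\le2y^*_{\lceil k/2\rceil}$ for all $k$. Also $(Y-\hat y)_k^*\le\tau_k$, because $\tau_k$ is nonincreasing. Coordinatewise, $|e|\le|y|+|v|$ and $|e|\le|\xi|+|Y-\hat y|$. It remains to apply (\ref{weyl}) to these two bounds.
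\end{proof}

\begin{lemma}\label{proba}
There is an absolute constant $c_0>0$ such that, if $c_0\kappa\ge1$, then for every fixed $a\ge1$
$$
\E W^a\lesssim1,\qquad\E K^a\lesssim e^{-c_0\kappa m_j}.
$$
\end{lemma}

\begin{proof}
We use Talagrand's inequality in the following form \cite[Theorem 4]{Ma}. Let $R_1,\dots,R_l$ be i.i.d.\ and $Z=\max_g|\sum_i(g(R_i)-\E g(R_i))|$, where $g$ runs over a finite class of functions bounded by $2$ with $l\,{\rm Var}\,g(R_1)\le\Sigma$. Then for $x>0$, with probability at least $1-2e^{-x}$,
$$
|Z-\E Z|\le\tfrac12\E Z+C(\sqrt{\Sigma x}+x),
$$
where $C$ is absolute.

The variable $k\xi_k^{**}$ has this form, with $g=\sum_{\eta\in A}\pm\ph_{j\eta}$ and $\#A=k$. By (\ref{phi}), $|g|\le1$ and $n\E g^2\le n\E|g|\le k\lambda_k^{**}$. The same holds for $\zeta$, with $|\ph_{j\eta}|$ in place of $\ph_{j\eta}$, and for $D$, with the functions $g(X_{2i})-g(X_{2i-1})$ of the independent pairs. So for $H\in\{\xi,\zeta,D\}$ and $v>0$, with probability at least $1-2e^{-kv}$,
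\begin{equation}\label{tal}
|H_k^{**}-\E H_k^{**}|\le\tfrac12\E H_k^{**}+C\big(\sqrt{v\lambda_k^{**}}+v\big).
\end{equation}
Next, $D$ is the difference of the independent centered sums over the two half samples, and $\xi$ is their sum, plus one bounded term if $n$ is odd. By Jensen's inequality the expected norm of each half sum is at most that of $\xi$ and at most that of $D$. Hence
\begin{equation}\label{sym}
\E D_k^{**}\le2\,\E\xi_k^{**},\qquad\E\xi_k^{**}\le2\,\E D_k^{**}+2 .
\end{equation}

Let $v\ge1$. By (\ref{tal}) and (\ref{sym}), with probability at least $1-12e^{-v}$, the quantities $\xi_k^{**}$, $\zeta_k^{**}$ and $D_k^{**}$ are $\lesssim vT_k$ for all $k$. On this event, since $V_k^{**}\le\lambda_k^{**}+\zeta_k^{**}$ and $m_j\le T_k$,
$$
\sqrt{(1+m_j/k)V_k^{**}}\le T_k+\sqrt{2m_j\zeta_k^{**}}\lesssim vT_k .
$$
So $W$ has exponential tails, uniformly in $j$, $n$ and $f$.

For $K$ we need a lower bound on $V_k^{**}$. The sum of the $V_\eta$ over the $k$ points with the largest $\lambda_\eta$ is a sum of independent $[0,1]$-valued variables, with mean $k\lambda_k^{**}$. By Chernoff's bound, $\lambda_k^{**}\le2V_k^{**}+2v$ with probability at least $1-e^{-kv}$. We combine this with (\ref{sym}) and with (\ref{tal}) for $\xi$ and $D$. For $v\ge1$ we get, with probability at least $1-5e^{-kv}$,
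$$
\xi_k^{**}\le C_0\big(D_k^{**}+\sqrt{vV_k^{**}}+v\big),
$$
where $C_0$ is absolute. Take $c_0=1/(8C_0)$ and $v=c_0\kappa(1+m_j/k)\le2c_0\kappa m_j$. The right-hand side is then at most $\tau_k/4$. Therefore $\bP(K=k)\le5e^{-c_0\kappa(k+m_j)}$ for $k\ge1$, which concludes the proof.
\end{proof}

Since $\hat\beta_{j\eta}\psi_{j\eta}=c_*^2\frac NnY_\eta\ph_{j\eta}$, we define $g_j$ and $g_j'$ from the vectors $c_*^2e$ and $c_*^2e'$. Part 1) follows from the two lemmas.

\subsection{Proof of part 2)}

The bound (\ref{Tflat}) follows from $T_k\le T_1$, Bernstein's inequality and a union bound over $\Z_j$.

For (\ref{Tprof}) we recall Chernoff's bound
\begin{equation}\label{chern}
\bP(V_\eta\ge x)\le(e\lambda_\eta/x)^x,\qquad x>0 .
\end{equation}
For fixed $a\ge2$ we claim that
$$
\E(|\xi_\eta|-a-1)_+^a\lesssim\lambda_\eta^{a/2}.
$$
If $\lambda_\eta\ge1$, this is Rosenthal's inequality. If $\lambda_\eta<1$, then $|\xi_\eta|\le V_\eta+1$, and it suffices to integrate the bound $\bP(V_\eta\ge x)\le\lambda_\eta^a(e/x)^x$, valid for $x\ge a$.

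Number the points of $\Z_j$ by decreasing $\lambda_\eta$. By H\"older's inequality,
$$
\xi_k^{**}\le\frac1k\sum_{i\le k}|\xi_i|+a+1+\Big(\frac1k\sum_{i>k}(|\xi_i|-a-1)_+^a\Big)^{1/a}.
$$
The first term has expectation at most $\sqrt{\lambda_k^{**}}$. Every profile satisfies $\bar\lambda_i\le\bar\lambda_k(k/i)^c$ for $i\ge k$, with some $c>0$. Choosing $a>2/c$, we obtain $\E\xi_k^{**}\lesssim\sqrt{\bar\lambda_k}+1$. The same argument applies to $\zeta$, and (\ref{Tprof}) follows.

\subsection{Proof of part 3)}

Take $\kappa_0=\max(28,9/c_0)$ and put $R_j=(\E\|g_j'\|_p^z)^{1/z}$. By (\ref{synth}) and Lemma \ref{determ},
$$
\|g_j'\|_p\lesssim n^{-1}N^{1-1/p}\,T_1\,KW1_{\Omega_j}.
$$
Let $\vartheta=\theta$ if $\theta>0$ and $\vartheta=\frac12$ otherwise, and put $\Lambda=nN^{\vartheta-1}$. Then $T_1\lesssim m_j(\sqrt\Lambda+1)$ by (\ref{Tprof}). H\"older's inequality with three equal exponents and Lemma \ref{proba} yield
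\begin{equation}\label{R}
R_j\lesssim n^{-1}N^{1-1/p}(\sqrt\Lambda+1)\,e^{-2m_j}\,\bP(\Omega_j)^{1/(3z)} .
\end{equation}
If $N\le n\log^2n$, then $e^{-2m_j}\le N^{-2}$, and these levels contribute $O(n^{-1/2})$.

Now let $N>n\log^2n$ and $m=\kappa m_j$. By the definition of $m_j$ and by (\ref{chern}),
$$
(n/N)^m=N^{-\kappa},\qquad\bP(\Omega_j)\le\sum_k(\lambda_k^*)^m .
$$

$\bullet$ Let $\theta\le0$. For $n$ large, Lemma \ref{mass} c) gives $\lambda_1^*\le C\frac nN\log N\le(n/N)^{1/4}$. So $\bP(\Omega_j)\lesssim N^{1-\kappa/4}\le N^{-6z}$ and $R_j\lesssim n^{-1/2}N^{-1}$. The sum is $O(n^{-1/2})$.

$\bullet$ Let $\theta>0$ and $N\le N_\star$. Then $\Lambda\ge1$ and $R_j\lesssim n^{-1/2}N^{\frac{1+\theta}2-\frac1p}$. The sum is $O(\pi_n)$ if the exponent of $N$ is positive, and $O(n^{-1/2}\log n)$ otherwise.

$\bullet$ Let $\theta>0$ and $N>N_\star$. Then $1/N\le\Lambda<1$ and $m_j\le1/\theta$, so $m$ is bounded. Since $\lambda_k^*\lesssim\Lambda k^{-\theta}$,
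$$
\bP(\Omega_j)\lesssim\Lambda^m\sum_{k\le\#\Z_j}k^{-m\theta}.
$$
If $m\theta\ge2$ this is $\lesssim\Lambda^\kappa$. If $m\theta<2$ it is $\lesssim N\Lambda^m=N^{1-\kappa+m\theta}\le N^{3-\kappa}\le\Lambda^{\kappa-3}$. In both cases $\bP(\Omega_j)^{1/(3z)}\lesssim\Lambda$, and (\ref{R}) gives $R_j\lesssim N^{\theta-1/p}$. The sum is $O(\pi_n)$.\qed

\section{Proof of the lower bound}

In this section we only assume $s>0$ and $\theta<1$. Fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\chi_{i,x}(y)=\chi(2^i|y-x|)$ for $x\in\bS^d$. We have $\|\chi_{i,x}\|_p\asymp N_i^{-1/p}$, and $\int\chi_{i,x}$ does not depend on $x$.

\begin{lemma}\label{atoms}
Let $G=\sum_{x\in S}\chi_{i,x}$, where the caps $B(x,2^{-i})$, $x\in S$, are disjoint, and let $\mu=\#S/N_i>0$. For some $c>0$,
$$
\delta_j(G)\lesssim2^{-c|i-j|}N_i^\sigma\mu^{1/r},\qquad\|G\|_1\lesssim2^{-ci}N_i^\sigma\mu^{1/r}.
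$$
Consequently, if $G_l$ are such functions, with parameters $i_l,\mu_l$, and each level is used a bounded number of times, then
$$
\Big|\sum_la_lG_l\Big|_B+\Big\|\sum_la_lG_l\Big\|_1\lesssim\big\|(a_lN_{i_l}^\sigma\mu_l^{1/r})_l\big\|_q .
$$
\end{lemma}

\begin{proof}
The bound on $\|G\|_1\asymp\mu$ follows from $\mu\lesssim1$ if $r\ge1$, and from $\mu\ge1/N_i$ and $\theta<1$ if $r<1$. Put $v_\eta=N_j^{1/2}\int G\psi_{j\eta}$, so that $\delta_j(G)=N_j^{-\theta}\|v\|_r$. Let $L$ be a large integer.

Let $j\le i$. If $r\ge1$, the dual of (\ref{synth}) gives $\|v\|_r\lesssim N_j^{1/r}\|G\|_r$, so $\delta_j(G)\lesssim N_j^\sigma\mu^{1/r}$. If $r<1$, we use $|v_\eta|\lesssim\frac{N_j}{N_i}\sum_{x\in S}(1+2^j|x-\eta|)^{-L}$. With (\ref{sep}) this gives $\|v\|_r^r\lesssim(N_j/N_i)^r\#S$, so $\delta_j(G)\lesssim(N_j/N_i)^{1-\theta}N_i^\sigma\mu^{1/r}$.

Let $j>i$. We claim that
$$
|v_\eta|\lesssim2^{-L(j-i)}\big(1+2^i\,{\rm dist}(\eta,S)\big)^{-L}.
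$$
If ${\rm dist}(\eta,S)\ge2^{1-i}$, this follows directly from (\ref{loc}). Otherwise, view $G$ as a function on $\mathbb R^{d+1}$, whose derivatives of order $L$ are $O(2^{iL})$. Subtract its Taylor polynomial of degree $L-1$ at $\eta$, which is orthogonal to $\psi_{j\eta}$ when $2^{j-1}\ge L$, and apply (\ref{loc}). For the finitely many remaining $j$ the bound $|v_\eta|\lesssim1$ suffices. By (\ref{sep}), the claim gives $\delta_j(G)\lesssim2^{-L(j-i)}N_j^\sigma\mu^{1/r}$.

The last assertion follows from the subadditivity of $\delta_j^{\min(r,1)}$ and the geometric decay in $|i-j|$.
\end{proof}

Fix $o\in\bS^d$ and points $o_i$ with $|o_i-o|=2^{2-i}$, $i\ge1$. The caps $C_i=B(o_i,2^{-i-1})$ are disjoint, $C_i\subset B(o,2^{3-i})$, and $\chi_{i,o_i}=1$ on $C_i$. There is $c_1>0$ such that $C_i$ contains $\lfloor c_1N_j/N_i\rfloor$ disjoint caps of radius $2^{-j}$.

All our lower bounds come from the following lemma, a multiscale form of the methods of Assouad and Fano \cite{Ts}. The function $f_0$ is a background that raises the noise on $C_i$. On this background we hide $k_i$ bumps of height $a_i$, each in one of $Q_i$ possible places.

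\begin{lemma}\label{fano}
Suppose that for each $n$ we are given a function $f_0\ge0$ with $|f_0|_B+\|f_0\|_1\lesssim1$ and a finite set $\I$ of positive integers. For $i\in\I$, let $j_i$ be a level, each level being used a bounded number of times. Let $k_i\ge1$ and $Q_i\ge4$ be integers, let $a_i,H_i>0$, and put $\mu_i=k_i/N_{j_i}$. Assume that $1+f_0\gtrsim H_i$ on $C_i$ and that
$$
\mu_iQ_i\le\frac{c_1}{N_i},\qquad\big\|(a_iN_{j_i}^\sigma\mu_i^{1/r})_i\big\|_q\lesssim1,\qquad na_i^2\lesssim H_iN_{j_i}\log Q_i .
$$
Then there is $c>0$ such that, for every estimator $\tilde f$,
$$
\sup_{f\in B^s_{r,q}(M)}\bP_f\Big(\|\tilde f-f\|_p\ge c\,\big\|(a_i\mu_i^{1/p})_i\big\|_p\Big)\ge\tfrac17 .
$$
\end{lemma}

\begin{proof}
Place $k_iQ_i$ disjoint caps of radius $2^{-j_i}$ in $C_i$, and group them in $k_i$ blocks of $Q_i$ caps. In each block $J$ choose the center $x_J$ of one cap. With $i=i(J)$ the index of the cap $C_i$ containing $J$, put
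$$
f_x=c_2+c_3\Big(f_0+\sum_Ja_i\chi_{j_i,x_J}\Big).
$$
Here $c_3>0$ is a small constant, and $c_2$ makes the integral equal to $1$. Note that $c_2$ does not depend on $x=(x_J)_J$. By Lemma \ref{atoms}, $c_2\ge1/(2\omega_d)$ and $f_x\in B^s_{r,q}(M)$ when $c_3$ is small.

On $C_i$ we have $f_x\gtrsim c_3H_i$. If $x$ and $x'$ differ only in the block $J$, the Kullback--Leibler divergence between the laws of the sample is at most
$$
n\int\frac{(f_x-f_{x'})^2}{f_{x'}}\le\frac{Cc_3\,na_i^2}{H_iN_{j_i}}\le\frac14\log Q_i
$$
for $c_3$ small. On the union of the caps of $J$, the function $f_x$ depends only on $x_J$. Let $\tilde x_J$ be the choice that minimizes its $L^p$ distance to $\tilde f$ on this set. If $\tilde x_J\ne x_J$, the $L^p$ norm of $\tilde f-f_x$ on this set is $\gtrsim a_iN_{j_i}^{-1/p}$.

Draw $x$ uniformly. Fano's inequality, applied conditionally on the other blocks, gives
$$
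\bP(\tilde x_J\ne x_J)\ge1-\frac{\frac14\log Q_i+\log2}{\log Q_i}\ge\frac14 .
$$
For $p=\infty$ we use a block with the largest $a_i$. For $p<\infty$, the variable $Z=\sum_Ja_i^pN_{j_i}^{-1}1_{\{\tilde x_J\ne x_J\}}$ satisfies $Z\lesssim\|\tilde f-f_x\|_p^p$. Moreover $0\le Z\le Z_0:=\sum_ia_i^p\mu_i$ and $\E Z\ge Z_0/4$. Hence $\bP(Z\ge Z_0/8)\ge\frac17$.
\end{proof}

We now choose the parameters. Let $I=\lfloor c_4\log n\rfloor$ with $c_4>0$ small, and $\delta=I^{-1/q}$. The condition on $f_0$ is checked in each case by Lemma \ref{atoms}. When $\I$ has one element we drop the index $i$.

\medskip\noindent
(A) \emph{The regular bound.} Take $\I=\{1\}$, $f_0=0$, $H=1$, $Q=4$, $N_j\asymp n^{1/(2\sigma+1)}$, $\mu\asymp1$ and $a=N_j^{-\sigma}$. The bound obtained is $n^{-\sigma/(2\sigma+1)}$.

\medskip\noindent
(B) \emph{The sparse bound for $\theta>0$.} Take $N_j\asymp N_\star$ and $\I=\{i\}$, with $j-i$ a large constant. Take $k=1$, $Q=4$, $a=H=N_j^\theta$ and $f_0=H\chi_{i,o_i}$. Then $aN_j^\sigma\mu^{1/r}=1$ and $na^2/(HN_j)=nN_j^{\theta-1}\asymp1$. The bound is $N_j^{\theta-1/p}\asymp\pi_n$.

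\medskip\noindent
(C) \emph{The critical bound for $\theta>0$.} Take $\I=\{1,\dots,I\}$, $H_i=\delta N_i^\theta$, $f_0=\sum_iH_i\chi_{i,o_i}$, $Q_i=4$, $\mu_i\asymp1/N_i$, and
$$
N_{j_i}\asymp\big(n\delta N_i^{2\sigma+\theta}\big)^{\frac1{2\sigma+1}},\qquad a_i=\delta N_{j_i}^{-\sigma}N_i^{1/r}.
$$
For $c_4$ small, $N_{j_i}/N_i$ is at least a positive power of $n$, so the choice of $\mu_i$ is possible. Up to a bounded error $j_i$ is affine in $i$ with positive slope, so each level is used a bounded number of times. Also $a_iN_{j_i}^\sigma\mu_i^{1/r}\asymp\delta$ and $na_i^2\asymp H_iN_{j_i}$. Finally,
$$
a_i\mu_i^{1/p}\asymp n^{-\frac\sigma{2\sigma+1}}\,\delta^{\frac{\sigma+1}{2\sigma+1}}\,N_i^{-\frac\Delta{2\sigma+1}} .
$$
When $\Delta=0$ the bound is $n^{-\sigma/(2\sigma+1)}I^{\frac1p-\frac{\sigma+1}{(2\sigma+1)q}}$. Together with (A) this gives $\rho_n$.

\medskip
For $\theta\le0$ we take $H_i=h_n$, $Q_i=N_I$ and $\ep=(h_n\log n/n)^{1/2}$. The background is $f_0=0$ if $\theta<0$, and
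$$
f_0=\delta\sum_{l=1}^I\chi_{l,o}\qquad\text{if }\theta=0 .
$$
In the latter case $f_0=I^{1-1/q}$ on $C_i$ for $i\ge I+4$. So in both cases $1+f_0\gtrsim h_n$ on these caps. The last condition of Lemma \ref{fano} becomes $a_i\lesssim\ep\sqrt{N_{j_i}}$.

\medskip\noindent
(D) \emph{The sparse bound for $\theta\le0$.} Take $\I=\{I+4\}$, $k=1$, $N_j\asymp N_\star$ and $a=N_j^\theta\asymp\ep\sqrt{N_j}$. The conditions hold for $c_4$ small, and the bound is $\pi_n$. This also covers the critical case $p=r=\infty$.

\medskip\noindent
(E) \emph{The critical bound for $\theta\le0$, $p<\infty$.} Take $\I=\{I+4,\dots,2I\}$, $\mu_i\asymp1/(N_iN_I)$, and
$$
N_{j_i}\asymp\big(\delta^2\ep^{-2}(N_iN_I)^{2/r}\big)^{\frac1{2\sigma+1}},\qquad a_i=\delta N_{j_i}^{-\sigma}\mu_i^{-1/r}\asymp\ep\sqrt{N_{j_i}} .
$$
The conditions are checked as in (C). Since $p=r(2\sigma+1)$,
$$
a_i\mu_i^{1/p}=(a_i\mu_i^{1/r})^{r/p}a_i^{1-r/p}\asymp\delta^{r/p}\ep^{\frac{2\sigma}{2\sigma+1}} .
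$$
The bound is $\ep^{2\sigma/(2\sigma+1)}I^{\frac1p(1-\frac rq)}$. Together with (D) this gives $\rho_n$.

\medskip
This proves Theorem \ref{lower} a). For b), the balls shrink as $s$ increases, so we may assume $\theta=\frac1p<1$. Then (B) if $p<\infty$, or (D) if $p=\infty$, gives the bound $\pi_n=1$.\qed

\medskip
We finally justify the claim of \S5 about moments, by a classical two-point argument. Take $p=r=q=\infty$, and suppose that $\tilde f$ attains $\rho_n$ on $B^s_{\infty,\infty}(M)$ for $z=1$. Let $f^0=1/\omega_d$ and $f^1=f^0+a(\chi_{j,o}-\omega_d^{-1}\int\chi_{j,o})$, with $N_j\asymp(n/(A\log n))^{1/(2\sigma+1)}$ and $a=c_3N_j^{-\sigma}$. If the constant $A$ is large, the event $\Omega=\{\|\tilde f-f^0\|_\infty\ge a/4\}$ has probability at least $\frac12$ under $f^1$. By the Cauchy--Schwarz inequality,
$$
\tfrac14\le\bP_{f^0}(\Omega)(1+Ca^2/N_j)^n\le\bP_{f^0}(\Omega)\,n^{C'A}.
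$$
So the risk of order $z$ at $f^0$ is $\gtrsim an^{-C'A/z}$. For $z$ large this is of larger order than the rate on $B^{2s}_{\infty,\infty}(M)$, which contains $f^0$.

\section{Proof of Theorem \ref{bounded}}

\emph{Upper bound.} For bounded $f$, (\ref{phi}) gives $\lambda_1^*\lesssim n/N$. Thus the conclusions of Lemma \ref{mass} hold as in the case $\theta<0$, with any $\vartheta>0$. The Besov assumption enters \S7 only through that lemma. So Proposition \ref{key} holds, with the bound $n^{-1/2}$ in part 3).

If $\Delta_0>0$, we reduce to $r<p$ and apply \S6.1 with $0<\vartheta<\vartheta'$ small.

If $\Delta_0\le0$, then $r<p$. Take $N_\star=n/\log n$, $\pi_n=N_\star^{-\sigma r/p}$ and $\ep=N_\star^{-1/2}$. Since $y_1^*\le\lambda_1^*$, we have $u_k\lesssim\min(N^{-\sigma}t^{-1/r},1)$. By (\ref{two}), $U_j\lesssim N^{-\sigma r/p}$, and the levels with $N>N_\star$ contribute $O(\pi_n)$. For $N\le N_\star$ the bound (\ref{uflat}) holds and gives $U_j\lesssim\pi_n(N/N_\star)^{-r\Delta_0/2}$. This settles the case $\Delta_0<0$. If $\Delta_0=0$, then $p=r(2\sigma+1)>1$ because $\theta<1$, and \S6.3 applies with $\nu=0$ and $G=1$.

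\emph{Lower bound.} If $f_0=0$ and $a_i\lesssim1$, the densities in Lemma \ref{fano} are bounded by $M'$ for $c_3$ small. This is so in (A). It is also so in (E), taken with $f_0=0$, $h_n=1$ and $c_4$ small; that construction uses only $p=r(2\sigma+1)$. Finally we replace (D) by
$$
\I=\{1\},\quad f_0=0,\quad a=H=1,\quad N_j\asymp\frac n{\log n},\quad k=\lceil N_j^{1-\sigma r}\rceil,\quad Q\asymp N_j^{\sigma r}.
$$
Since $\sigma r\le1$, we have $\mu\asymp N_j^{-\sigma r}$, and the conditions of Lemma \ref{fano} hold. The bound is $\mu^{1/p}\asymp(\log n/n)^{\sigma r/p}$.\qed

\begin{thebibliography}{DJKP97}\small
\bibitem[ABDJ06]{ABDJ} F.~Abramovich, Y.~Benjamini, D.~Donoho and I.~Johnstone. Adapting to unknown sparsity by controlling the false discovery rate. \emph{Ann. Statist.} 34 (2006).
\bibitem[BKMP09]{BKMP} P.~Baldi, G.~Kerkyacharian, D.~Marinucci and D.~Picard. Adaptive density estimation for directional data using needlets. \emph{Ann. Statist.} 37 (2009); arXiv:0807.5059.
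\bibitem[BBL02]{BBL} P.~Bartlett, S.~Boucheron and G.~Lugosi. Model selection and error estimation. \emph{Machine Learning} 48 (2002).
\bibitem[Bir14]{Bi} L.~Birg\'e. Model selection for density estimation with $L_2$-loss. \emph{Probab. Theory Related Fields} 158 (2014).
\bibitem[BM01]{BM} L.~Birg\'e and P.~Massart. Gaussian model selection. \emph{J. Eur. Math. Soc.} 3 (2001).
\bibitem[BBS+15]{SLOPE} M.~Bogdan, E.~van den Berg, C.~Sabatti, W.~Su and E.~Cand\`es. SLOPE: adaptive variable selection via convex optimization. \emph{Ann. Appl. Stat.} 9 (2015).
\bibitem[CGK+20]{CGKPP} G.~Cleanthous, A.~Georgiadis, G.~Kerkyacharian, P.~Petrushev and D.~Picard. Kernel and wavelet density estimators on manifolds and more general metric spaces. \emph{Bernoulli} 26 (2020).
\bibitem[DJ96]{DJ} B.~Delyon and A.~Juditsky. On minimax wavelet estimators. \emph{Appl. Comput. Harmon. Anal.} 3 (1996).
\bibitem[DJKP95]{DJKP95} D.~Donoho, I.~Johnstone, G.~Kerkyacharian and D.~Picard. Wavelet shrinkage: asymptopia? \emph{J. Roy. Statist. Soc. B} 57 (1995).
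\bibitem[DJKP96]{DJKP96} D.~Donoho, I.~Johnstone, G.~Kerkyacharian and D.~Picard. Density estimation by wavelet thresholding. \emph{Ann. Statist.} 24 (1996).
\bibitem[DJKP97]{DJKP97} D.~Donoho, I.~Johnstone, G.~Kerkyacharian and D.~Picard. Universal near minimaxity of wavelet shrinkage. In \emph{Festschrift for Lucien Le Cam}, Springer, 1997.
\bibitem[Dur13]{Du13} C.~Durastanti. Block thresholding on the sphere. arXiv:1303.0974.
\bibitem[Dur16]{Du16} C.~Durastanti. Adaptive global thresholding on the sphere. \emph{J. Multivariate Anal.} 151 (2016).
\bibitem[GN10]{GN} E.~Gin\'e and R.~Nickl. Adaptive estimation of a distribution function and its density in sup-norm loss by wavelet and spline projections. \emph{Bernoulli} 16 (2010).
\bibitem[GL14]{GL} A.~Goldenshluger and O.~Lepski. On adaptive minimax density estimation on $\mathbb R^d$. \emph{Probab. Theory Related Fields} 159 (2014).
\bibitem[JS05]{JS} I.~Johnstone and B.~Silverman. Empirical Bayes selection of wavelet thresholds. \emph{Ann. Statist.} 33 (2005).
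\bibitem[Jud97]{Ju} A.~Juditsky. Wavelet estimators: adapting to unknown smoothness. \emph{Math. Methods Statist.} 6 (1997).
\bibitem[JL04]{JL} A.~Juditsky and S.~Lambert-Lacroix. On minimax density estimation on $\mathbb R$. \emph{Bernoulli} 10 (2004).
\bibitem[KNP12]{KNP} G.~Kerkyacharian, R.~Nickl and D.~Picard. Concentration inequalities and confidence bands for needlet density estimators on compact homogeneous manifolds. \emph{Probab. Theory Related Fields} 153 (2012).
\bibitem[KP00]{KP} G.~Kerkyacharian and D.~Picard. Thresholding algorithms, maxisets and well-concentrated bases. \emph{Test} 9 (2000).
\bibitem[KPT96]{KPT} G.~Kerkyacharian, D.~Picard and K.~Tribouley. $L^p$ adaptive density estimation. \emph{Bernoulli} 2 (1996).
\bibitem[LMR25]{LMR} C.~Lacour, P.~Massart and V.~Rivoirard. Is model selection possible for the $\ell_p$-loss? PCO estimation for regression models. arXiv:2504.11217.
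\bibitem[Lep15]{Le} O.~Lepski. Adaptive estimation over anisotropic functional classes via oracle approach. \emph{Ann. Statist.} 43 (2015).
\bibitem[Mas00]{Ma} P.~Massart. About the constants in Talagrand's concentration inequalities for empirical processes. \emph{Ann. Probab.} 28 (2000).
\bibitem[NPW06a]{NPW1} F.~Narcowich, P.~Petrushev and J.~Ward. Localized tight frames on spheres. \emph{SIAM J. Math. Anal.} 38 (2006).
\bibitem[NPW06b]{NPW2} F.~Narcowich, P.~Petrushev and J.~Ward. Decomposition of Besov and Triebel--Lizorkin spaces on the sphere. \emph{J. Funct. Anal.} 238 (2006).
\bibitem[Sar21]{Sa} M.~Sart. Minimax bounds for Besov classes in density estimation. \emph{Electron. J. Statist.} 15 (2021), 3184--3216.
\bibitem[SH13]{SH} J.~Schmidt-Hieber. On an estimator achieving the adaptive rate in nonparametric regression under $L^p$-loss for all $1\le p\le\infty$. arXiv:1303.3118.
\bibitem[Tsy09]{Ts} A.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
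\end{thebibliography}

\end{document}
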